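\documentclass{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\p}{\partial}


\begin{document}

\title[A short proof of a phase transition]{A short proof of the phase transition of a heat equation with Robin's boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franco, Gon\c calves and Neumann proved that the weak solution of a heat equation with Robin's boundary conditions of parameter $\alpha$ tends to the Neumann solution as $\alpha\to0$ and to the periodic solution as $\alpha\to\infty$. We deduce this directly from the definition of weak solution, by testing against a difference of two exponentials and then against sines and cosines. The argument also bounds the two $L^2$ distances by $\alpha$ and $\sqrt{2/\alpha}$, uniformly in time.
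\end{abstract}

\maketitle

\section{Introduction}

Under diffusive scaling, the density of a conservative particle system is often governed by a parabolic equation, see \cite{kl}, and a microscopic defect of the dynamics may survive in the limit as a boundary condition. A basic example is the symmetric exclusion process on the discrete torus with $n$ sites, in which one bond has rate $\alpha n^{-\beta}$ and all the others have rate one. By \cite{fgn,fgn2,fl}, its limiting density solves the heat equation, with periodic boundary conditions if $\beta<1$, with Neumann's boundary conditions if $\beta>1$, and with Robin's boundary conditions
\begin{equation*}
\p_u\rho(t,0)\;=\;\p_u\rho(t,1)\;=\;\alpha\big(\rho(t,0)-\rho(t,1)\big)
\end{equation*}
if $\beta=1$. Fix an initial profile with values in $[0,1]$, and call the three solutions $\rho^\infty$, $\rho^0$ and $\rho^\alpha$, respectively. The main theorem of Franco, Gon\c calves and Neumann \cite{fgn2} says that the critical equation interpolates between the other two:
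\begin{equation*}
\lim_{\alpha\to0}\rho^\alpha=\rho^0\quad\text{and}\quad\lim_{\alpha\to\infty}\rho^\alpha=\rho^\infty\qquad\text{in }L^2([0,T]\times[0,1])\,.
\end{equation*}

The purpose of this note is to give an elementary proof of that theorem, which goes as follows. The Fourier coefficients of both $\rho^\alpha_t-\rho^0_t$ and $\rho^\alpha_t-\rho^\infty_t$ are explicit multiples of the same quantities
\begin{equation*}
J_\omega(t)\;=\;\int_0^t e^{-\omega^2(t-s)}\big(\rho^\alpha(s,0)-\rho^\alpha(s,1)\big)\,ds\,.
\end{equation*}
One test function, together with $0\le\rho^\alpha\le1$, shows that $|J_\omega(t)|\le 3/(\omega(\omega+2\alpha))$. Parseval's identity then gives both limits, with rates.

Let us compare this with earlier work. The proof in \cite{fgn2} extracts from the particle system a Sobolev bound that is uniform in $\alpha$, deduces relative compactness, and identifies the limit points. That scheme has been carried over to nonlinear equations in \cite{agnr,dgn}. There are also analytic routes. One can apply the monotone convergence theorems for quadratic forms of Kato and Simon \cite{k,s}, pass from resolvents to semigroups, and identify the orbits of the semigroups with the weak solutions. Li and Sun \cite{ls} treat the analogous transition on the line through Mosco convergence of Dirichlet forms. For a planar interface, Wang \cite[Section 2]{w} obtains continuity in the parameter by splitting the solution into even and odd parts and using the explicit Robin heat kernel. Fukao \cite{f} obtains rates in both regimes for a semilinear transmission problem in higher dimension, working with subdifferential evolution equations and initial data in $H^1$.

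The passage to the limit given here needs no Sobolev bound, no compactness, no convergence theorem for operators, and no kernel or eigenfunction of the Robin problem. It applies to every measurable initial profile without approximation. On the other hand, it relies on linearity and does not recover the nonlinear results just mentioned. Two of its ingredients are borrowed. Sines and cosines serve as test functions in \cite[Appendix B]{fgn2}, to prove uniqueness for the two limiting equations. Pairing a solution with exponentials in order to learn about its boundary values is a classical device, which underlies for instance the global relation of Fokas \cite{fo}. The step for which we know no earlier source is Lemma \ref{key}, and its use for both limits at once.

The note is organized in the following way. Section \ref{s2} contains the definitions and the statements. In Section \ref{s3} we check, by the textbook argument, that the solutions named in the theorem exist and are unique. In Section \ref{s4} we bound $J_\omega$, and in Section \ref{s5} we sum the Fourier series. The last two sections are the whole proof of the convergence, and they can be read without Section \ref{s3}.

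\textbf{Notations:} We write $\<\cdot,\cdot\>$ and $\|\cdot\|$ for the inner product and the norm of $L^2[0,1]$, which we identify with $L^2(\bb T)$, where $\bb T=\bb R/\bb Z$. We set $\rho_t=\rho(t,\cdot)$, $\Delta=\p_u^2$ and
\begin{equation*}
[f]\;=\;f(0)-f(1)\,.
\end{equation*}

\section{Statement of results}\label{s2}

Fix $T>0$ and a measurable profile $\rho_0:[0,1]\to[0,1]$. Let $\mc H^1$ be the Sobolev space of absolutely continuous functions $f$ on $[0,1]$ with $f'\in L^2[0,1]$, and note that $|[f]|\le\|f'\|$ for such $f$. The notions of solution below are those of \cite{fgn2}. In both, $\rho$ is a measurable function with $\rho_t\in L^2[0,1]$ for every $t\in[0,T]$, and we identify two solutions if, for each $t$, they agree for almost every $u$.

\begin{definition}
We call $\rho$ a weak solution of the periodic problem
\begin{equation}\label{he}
\begin{cases}
\p_t\rho(t,u)=\Delta\rho(t,u)\,, & t\ge0,\ u\in\bb T\,,\\
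\rho(0,u)=\rho_0(u)\,, & u\in\bb T\,,
\end{cases}
\end{equation}
if, whenever $t\in[0,T]$ and $H\in C^{1,2}([0,T]\times\bb T)$,
\begin{equation}\label{weak1}
\<\rho_t,H_t\>-\<\rho_0,H_0\>-\int_0^t\<\rho_s,\p_sH_s+\Delta H_s\>\,ds\;=\;0\,.
\end{equation}
\end{definition}

\begin{definition}
Let $\alpha\in[0,\infty)$. We call $\rho$ a weak solution of
\begin{equation}\label{her}
\begin{cases}
\p_t\rho(t,u)=\Delta\rho(t,u)\,, & t\ge0,\ u\in(0,1)\,,\\
\p_u\rho(t,0)=\p_u\rho(t,1)=\alpha[\rho_t]\,, & t\ge0\,,\\
\rho(0,u)=\rho_0(u)\,, & u\in(0,1)\,,
\end{cases}
\end{equation}
if $\rho\in L^2(0,T;\mc H^1)$ and, whenever $t\in[0,T]$ and $H\in C^{1,2}([0,T]\times[0,1])$,
\begin{multline}\label{weak2}
\<\rho_t,H_t\>-\<\rho_0,H_0\>-\int_0^t\<\rho_s,\p_sH_s+\Delta H_s\>\,ds\\
=\;\int_0^t\Big(\rho_s(0)\,\p_uH_s(0)-\rho_s(1)\,\p_uH_s(1)-\alpha[\rho_s][H_s]\Big)\,ds\,.
\end{multline}
This is the Robin problem if $\alpha>0$, and the Neumann problem if $\alpha=0$.
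\end{definition}

\begin{proposition}\label{wp}
For each $\alpha\in[0,\infty)$, equation \eqref{her} has exactly one weak solution $\rho^\alpha$, and equation \eqref{he} has exactly one weak solution $\rho^\infty$. All these solutions take values in $[0,1]$.
\end{proposition}

The main result is the theorem of \cite{fgn2}, in a quantitative form.

\begin{theorem}\label{main}
For $\alpha>0$, let $\rho^\alpha:[0,T]\times[0,1]\to[0,1]$ be the weak solution of \eqref{her}. For every $t\in[0,T]$,
\begin{equation*}
\|\rho^\alpha_t-\rho^0_t\|\;\le\;\alpha\qquad\text{and}\qquad\|\rho^\alpha_t-\rho^\infty_t\|\;\le\;\sqrt{2/\alpha}\,.
\end{equation*}
In particular, $\rho^\alpha$ converges in $L^2([0,T]\times[0,1])$ to $\rho^0$ as $\alpha\to0$, and to $\rho^\infty$ as $\alpha\to\infty$.
\end{theorem}

\section{Existence and uniqueness of weak solutions}\label{s3}

In this section $\alpha\in[0,\infty]$ is fixed. We use an eigenfunction expansion and Stampacchia's truncation, both standard. We quote two facts: the embedding of $\mc H^1$ in $L^2[0,1]$ is compact, and a compact symmetric operator on a separable Hilbert space has an orthonormal basis of eigenvectors. See \cite[Chapters 6, 8 and 10]{b}.

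\begin{proof}[Proof of Proposition \ref{wp}]
If $\alpha<\infty$, let $V=\mc H^1$ and $\mc E(f,g)=\<f',g'\>+\alpha[f][g]$. If $\alpha=\infty$, let $V=\{f\in\mc H^1:[f]=0\}$ and $\mc E(f,g)=\<f',g'\>$. Then $V$ is dense in $L^2[0,1]$, and $\mc E+\<\cdot,\cdot\>$ is an inner product on $V$ equivalent to that of $\mc H^1$. Send $f\in L^2[0,1]$ to the element of $V$ that represents $\<f,\cdot\>$ in this inner product. This operator is compact, symmetric and injective on $L^2[0,1]$. Hence there are numbers $\mu_k\ge0$ and an orthonormal basis $\{\phi_k\}\subset V$ of $L^2[0,1]$ such that
\begin{equation}\label{eig}
\mc E(\phi_k,g)\;=\;\mu_k\<\phi_k,g\>\qquad\text{for all }g\in V\,.
\end{equation}

\emph{Uniqueness.} Taking $g$ supported in $(0,1)$ gives $\phi_k''=-\mu_k\phi_k$, so $\phi_k$ is smooth on $[0,1]$. Integration by parts in \eqref{eig} then gives $\phi_k'(0)=\phi_k'(1)=\alpha[\phi_k]$ if $\alpha<\infty$. If $\alpha=\infty$, it gives $\phi_k'(0)=\phi_k'(1)$, so that $\phi_k\in C^2(\bb T)$. With $H_s=e^{\mu_ks}\phi_k$, the time integrals in \eqref{weak1} or \eqref{weak2} vanish. Thus any weak solution is given by
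\begin{equation}\label{series}
\rho_t\;=\;\sum_k e^{-\mu_kt}\<\rho_0,\phi_k\>\,\phi_k\,.
\end{equation}

\emph{Existence.} Define $\rho$ by \eqref{series}. By \eqref{eig}, the $\phi_k$ are orthogonal in $V$, with squared norms $1+\mu_k$. Therefore $\rho$ belongs to $C([0,T];L^2[0,1])$, to $C^1((0,T];V)$ and to $L^2(0,T;V)$, and
\begin{equation}\label{evol}
\<\p_s\rho_s,g\>\;=\;-\mc E(\rho_s,g)\qquad\text{for all }s>0\text{ and }g\in V\,.
\end{equation}
For a test function $H$, this gives $\frac{d}{ds}\<\rho_s,H_s\>=\<\rho_s,\p_sH_s\>-\mc E(\rho_s,H_s)$. Integrating by parts in $u$, and then integrating in $s$, we obtain \eqref{weak1} or \eqref{weak2}.

\emph{Range.} Let $F(r)=\max(r-1,0)+\min(r,0)$. This function is Lipschitz and nondecreasing, so $F(\rho_s)\in V$ and $\mc E(\rho_s,F(\rho_s))\ge0$ for $s>0$. Since $(F^2)'=2F$, the choice $g=F(\rho_s)$ in \eqref{evol} shows that $\|F(\rho_s)\|^2$ is nonincreasing in $s$. It vanishes at $s=0$, hence for all $s$. This means that $0\le\rho\le1$.
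\end{proof}

\section{A boundary estimate}\label{s4}

From now on, fix $\alpha\in(0,\infty)$ and $t\in[0,T]$. For $\omega\ge0$, let
\begin{equation*}
J_\omega\;=\;\int_0^te^{-\omega^2(t-s)}\,[\rho^\alpha_s]\,ds\,.
\end{equation*}
If $h\in C^2([0,1])$ and $h'(0)=h'(1)$, then \eqref{weak2} with $H_s=e^{-\omega^2(t-s)}h$ reads
\begin{equation}\label{id}
\<\rho^\alpha_t,h\>-e^{-\omega^2t}\<\rho_0,h\>-\int_0^te^{-\omega^2(t-s)}\<\rho^\alpha_s,\,h''+\omega^2h\>\,ds\;=\;\big(h'(0)-\alpha[h]\big)J_\omega\,.
\end{equation}

\begin{lemma}\label{key}
For every $\omega>0$,
\begin{equation*}
|J_\omega|\;\le\;\frac{3}{\omega(\omega+2\alpha)}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $h(u)=e^{-\omega(1-u)}-e^{-\omega u}$ and $m=1-e^{-\omega}$. Then $h'(0)=h'(1)=\omega(1+e^{-\omega})$ and $[h]=-2m$, so
\begin{equation*}
h'(0)-\alpha[h]\;\ge\;(\omega+2\alpha)\,m\,.
\end{equation*}
Each of the two exponentials in $h$ has integral $m/\omega$ over $[0,1]$. Hence $|\<f,h\>|\le m/\omega$ whenever $0\le f\le1$. Since $h''=\omega^2h$, the left hand side of \eqref{id} is bounded in modulus by
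\begin{equation*}
\frac m\omega\Big(1+e^{-\omega^2t}+2\big(1-e^{-\omega^2t}\big)\Big)\;\le\;\frac{3m}{\omega}\,.
\end{equation*}
Dividing by $(\omega+2\alpha)m$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

We apply \eqref{id} to functions with $h''=-\omega^2h$, for which the integral on its left hand side vanishes.

\smallskip
\emph{The Neumann limit.} Let $h$ run over the orthonormal basis of $L^2[0,1]$ formed by $1$, with $\omega=0$, and by $\sqrt2\cos(\omega u)$, with $\omega=k\pi$, $k\ge1$. Here $h'(0)=h'(1)=0$, so the same test function $H$ in the equation for $\rho^0$ gives $\<\rho^0_t,h\>=e^{-\omega^2t}\<\rho_0,h\>$. Thus \eqref{id} becomes
\begin{equation*}
\<\rho^\alpha_t-\rho^0_t,h\>\;=\;-\alpha[h]\,J_\omega\,.
\end{equation*}
We have $[h]=0$ for the constant and $[h]^2\le8$ for the cosines. By Parseval's identity and Lemma \ref{key},
\begin{equation*}
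\|\rho^\alpha_t-\rho^0_t\|^2\;\le\;8\alpha^2\sum_{k\ge1}\frac{9}{(k\pi)^4}\;=\;\frac45\,\alpha^2\,.
\end{equation*}

\smallskip
\emph{The periodic limit.} Let $h$ run over the orthonormal basis formed by $1$, with $\omega=0$, and by $\sqrt2\cos(\omega u)$ and $\sqrt2\sin(\omega u)$, with $\omega=2k\pi$, $k\ge1$. Here $h\in C^2(\bb T)$, so $[h]=0$ and \eqref{weak1} gives $\<\rho^\infty_t,h\>=e^{-\omega^2t}\<\rho_0,h\>$. Thus \eqref{id} becomes
\begin{equation*}
\<\rho^\alpha_t-\rho^\infty_t,h\>\;=\;h'(0)\,J_\omega\,.
\end{equation*}
Only the sines contribute, and for them $h'(0)=\sqrt2\,\omega$. By Parseval's identity and Lemma \ref{key},
\begin{equation*}
\|\rho^\alpha_t-\rho^\infty_t\|^2\;\le\;\sum_{k\ge1}\frac{18}{(2k\pi+2\alpha)^2}\;\le\;\frac92\int_0^\infty\frac{dx}{(\pi x+\alpha)^2}\;=\;\frac{9}{2\pi\alpha}\;\le\;\frac2\alpha\,.
\end{equation*}

Integrating the two bounds over $t\in[0,T]$ gives the limits in $L^2([0,T]\times[0,1])$. \qed

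\end{document}
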